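# Large deviations of lacunary sums with a transcendental limiting ratio

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $a_{k+1}/a_k\to\eta$, where $\eta>1$ is transcendental. We prove that the points $a_k\omega \bmod 1$ obey Sanov's theorem at every density bounded by $\eta$, and we find the sharp bound for the exponential moments of $\sum f(a_k\omega)$ for every continuous $f$. For cosine sums, the upper-tail rate is the independent one up to an explicit threshold and is affine beyond it. This settles a problem of Aistleitner, Gantert, Kabluchko, Prochno and Ramanan. We also disprove their theorem on random perturbations of $2^k$ and determine the correct upper tail there. No Diophantine condition on $\eta$ is needed.

## 1. Introduction

Let $\mathbb T=\mathbb R/\mathbb Z$, let $\omega$ be uniform on $[0,1]$, and let $a_1<a_2<\cdots$ be positive integers. We say that $(a_k)$ *has ratio* $\eta$ if $a_{k+1}/a_k\to\eta$. For real $f\in C(\mathbb T)$ put
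$$\Lambda_n(f)=\frac1n\log\mathbb E\exp\sum_{k\le n}f(a_k\omega),\qquad S_n=\sum_{k\le n}\cos(2\pi a_k\omega).$$
Let $\tilde\Lambda(\theta)=\log\int_0^1e^{\theta\cos2\pi x}dx$. Its Legendre transform $\tilde I$ is the rate function for independent summands. All large deviation principles (LDPs) have speed $n$.

### Previous results

Aistleitner, Gantert, Kabluchko, Prochno and Ramanan [1] proved that $S_n/n$ satisfies the LDP with rate $\tilde I$ when $\eta=\infty$. For $a_k=\eta^k$ with $\eta$ an integer, they obtained a differentiable limiting cumulant function $\Lambda^{\rm geo}_\eta$ and a rate $I^{\rm geo}_\eta\ne\tilde I$. Frühwirth, Juhos and Prochno [2] extended both LDPs to continuous $f$. Moderate deviations for general lacunary sequences are treated in [3].

The authors of [1, §2.4.1] asked whether the LDP with rate $\tilde I$ holds for every sequence with transcendental ratio. The best result I know in this case is due to Aistleitner, Kabluchko and Prochno [4]: each fixed cumulant of $S_n$ equals the independent one up to $O(1)$. They restate the question as their Problem 3.

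### New results

**Theorem 1.** Let $(a_k)$ have transcendental ratio $\eta>1$. For $f\in C(\mathbb T)$ put
$$\Lambda_\eta(f)=\max\Big\{\log\int_{\mathbb T}e^f,\ \max f-\log\eta\Big\}.$$

**(a)** $\limsup_n\Lambda_n(f)\le\Lambda_\eta(f)$.

**(b)** $\Lambda_n(f)\to\Lambda_\eta(f)$ if $\max e^f\le\eta\int e^f$, and also if $f(0)=\max f$. For every $f$, this convergence holds for some sequence with ratio $\eta$.

**(c)** Let $L_n=\frac1n\sum_{k\le n}\delta_{a_k\omega}$, and let $\rho\le\eta$ be a probability density on $\mathbb T$. For balls in a metric for the weak topology,
$$\lim_{r\downarrow0}\liminf_n\tfrac1n\log\mathbb P(L_n\in B(\rho,r))=\lim_{r\downarrow0}\limsup_n\tfrac1n\log\mathbb P(L_n\in B(\rho,r))=-\int\rho\log\rho .$$

Thus the independent formula $\Lambda_n(f)\to\log\int e^f$ holds for all sequences with ratio $\eta$ if and only if $\max e^f\le\eta\int e^f$. The large gap theorems of [1, 2] correspond to the limiting case $\eta=\infty$.

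The function $\theta-\tilde\Lambda(\theta)$ increases strictly from $0$ to $\infty$ on $[0,\infty)$. Define $\theta_\eta>0$ and $x_\eta\in(0,1)$ by
$$\theta_\eta-\tilde\Lambda(\theta_\eta)=\log\eta,\qquad x_\eta=\tilde\Lambda'(\theta_\eta).$$
For example, $x_\pi\approx0.68$. The Legendre transform of $\max\{\tilde\Lambda(\theta),|\theta|-\log\eta\}$ is
$$I_\eta(x)=\begin{cases}\tilde I(x),&|x|\le x_\eta,\\ \log\eta-\theta_\eta(1-|x|),&x_\eta\le|x|\le1,\\ \infty,&|x|>1.\end{cases}$$

**Theorem 2.** Let $(a_k)$ have transcendental ratio $\eta>1$.

**(a)** $S_n/n$ satisfies the large deviation upper bound with rate $I_\eta$ for all closed sets. For every open set $U$ and every $x\in U$ with $x\ge-x_\eta$, we have $\liminf\frac1n\log\mathbb P(S_n/n\in U)\ge-I_\eta(x)$. In particular,
$$\tfrac1n\log\mathbb P(S_n\ge xn)\to-I_\eta(x)\quad(0\le x<1),$$
$$\tfrac1n\log\mathbb P(S_n\le-xn)\to-\tilde I(x)\quad(0\le x<x_\eta).$$

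**(b)** If all but finitely many $a_k$ are odd, the full LDP holds with rate $I_\eta$.

**(c)** For some sequence with ratio $\eta$, no LDP holds, and $\frac1n\log\mathbb P(S_n\le-xn)$ fails to converge for every $x\in(x_\eta,1)$.

So the answer to the question of [1] is yes on $(-x_\eta,x_\eta)$ and no globally, and this interval cannot be enlarged.

Next let $\eta>1$ be arbitrary. For $\theta>0$, let $B_j(\theta)>0$ be the Fourier coefficients of $e^{\theta\cos2\pi x}$, and put
$$\Lambda^*_\eta(\theta)=\lim_n\frac1n\log\sum_{j\in\mathbb Z^n:\ \sum j_k\eta^k=0}\ \prod_kB_{j_k}(\theta).\tag{1}$$
The sums are supermultiplicative in $n$, so the limit exists and is a supremum. Hence $\Lambda^*_\eta(\theta)>\tilde\Lambda(\theta)$ exactly when $\eta$ is algebraic.

**Theorem 3.** Let $\eta>1$, and suppose $a_k=\eta^k+O(e^{\varepsilon k})$ for every $\varepsilon>0$. Then for every $\theta>0$,
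$$\tfrac1n\log\mathbb Ee^{\theta S_n}\to\max\{\Lambda^*_\eta(\theta),\ \theta-\log\eta\}.$$
If $\eta$ is an integer, the limit is $\Lambda_\eta^{\rm geo}(\theta)$, and $\frac1n\log\mathbb P(S_n\ge xn)\to-I^{\rm geo}_\eta(x)$ for $0<x<1$.

In particular, Theorem 1 fails for every algebraic $\eta$.

**A correction to [1].** Theorem D of [1] (I refer to the arXiv version) asserts the LDP with rate $\tilde I$ for $a_k=2^k+Y_k$, with certain random $0\le Y_k\le4^{\lceil k^{2/3}\rceil}$. This is false. For $x<1$, a neighbourhood of $\omega=0$ gives $\mathbb P(S_n\ge xn)\ge c(x)/a_n$, whereas $\tilde I(x)\to\infty$ as $x\uparrow1$. The proof in [1] separates frequency blocks as though $Y_k$ were $O(2^{k^{2/3}})$. By Theorem 3, the true upper-tail rate is $I_2^{\rm geo}$ for every realization.

### The main tool

**Theorem 4.** Let $\lambda>1$, $v\in\mathbb R^d$ and $F\in C(\mathbb T^d)$. For $\varphi\in(\mathbb T^d)^n$ put $E_\varphi(u)=\exp\sum_{k=0}^{n-1}F(\varphi_k+\lambda^kuv)$, and
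$$Z_n=\sup_\varphi\int_0^1E_\varphi(u)\,du,\qquad Z_n^\infty=\sup_\varphi\lim_{T\to\infty}\frac1T\int_0^TE_\varphi(u)\,du .$$
Then
$$\mathcal P(F):=\lim_n\tfrac1n\log Z_n=\max\Big\{\liminf_n\tfrac1n\log Z_n^\infty,\ \max F-\log\lambda\Big\}.$$

It has a consequence in fractal geometry.

**Corollary 5.** Let $\nu$ be the law of $\sum_{k\ge1}\xi_k\lambda^{-k}$, where the $\xi_k$ are i.i.d. and equal $v_i\in\mathbb R$ with probability $p_i$, $1\le i\le d$. Suppose there are no exact overlaps, that is, for each $n$ the $d^n$ sums $\sum_{k<n}v_{i_k}\lambda^k$ are distinct. Then the correlation dimension of $\nu$ is
$$\lim_{r\downarrow0}\frac{\log(\nu\times\nu)\{|x-y|\le r\}}{\log r}=\min\Big\{1,\frac{-\log\sum p_i^2}{\log\lambda}\Big\}.$$

Shmerkin [8] proved this under exponential separation. The analogous formula for Hausdorff dimension is due to Varjú [7] for transcendental Bernoulli convolutions, and was proved in general in 2026 [9, 10]. Correlation dimension is at most Hausdorff dimension, so those theorems do not give the lower bound here.

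The proof of Theorem 4 follows a principle of Hochman [5] and Breuillard–Varjú [6]: entropy hidden at remote scales forces entropy growth. Summing variances over scales is an idea found in work of Kittle and Kogler. Here the argument runs on the torus for arbitrary ergodic processes, and uses no result from these works. We use standard properties of mutual information $I(\cdot\,;\cdot)$ freely [11]: the chain rule, data processing, convexity in the channel, and continuity along increasing σ-fields.

## 2. Proof of Theorem 4

The lower bound is immediate. We have $Z_n\ge Z_n^\infty$, because a translation of $u$ can be absorbed in $\varphi$. Taking every $\varphi_k$ to be a maximum point of $F$ and $u\le\delta\lambda^{-n}$, with $\delta$ small, gives the other term. It remains to bound $\limsup\frac1n\log Z_n$.

### 2.1 Heat flow along a line

Fix a torus and a tangent vector $w$. Let $\partial$ be differentiation along $w$, and let $W$ be a standard Brownian motion. For smooth positive probability densities $p,p'$, define
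$$\tau_up(z)=p(z-uw),\qquad P_tp=\mathbb E\,\tau_{W_t}p,$$
$$D(p)=\int p\log p,\qquad J(p)=4\|\partial\sqrt p\|_2^2,\qquad H(p,p')=\|\sqrt p-\sqrt{p'}\|_2 .$$
As $t\to\infty$, $P_tp$ converges uniformly to $P_\infty p$, the average of the translates of $p$ over the closure of $\mathbb Rw$. We use the following standard facts.

* **(F1)** $D$ and $J$ are nonnegative, convex and translation invariant, hence nonincreasing under $P_t$. Moreover $\frac d{dt}D(P_tp)=-\frac12J(P_tp)$ (de Bruijn's identity).
* **(F2)** $H^2$ is jointly convex and translation invariant, hence contracted by $P_t$. It is at most the relative entropy. So if $p$ is random and $\bar p=\mathbb E[p\mid\mathcal G]$, then $\mathbb EH^2(p,\bar p)\le\mathbb ED(p)-\mathbb ED(\bar p)$.
* **(F3)** $H^2(\tau_up,p)\le u^2J(p)/4$.

We need a partial converse to (F3).

**Lemma 6.** For $T>0$ and $u\in\mathbb R$,
$$\frac{u^2}8J(P_{2T}p)\le H^2(\tau_uP_Tp,P_Tp)+\frac{u^4}{16T}J(P_Tp).$$

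*Proof.* Put $\psi=\sqrt{P_tp}$ and write primes for $\partial$. Then $\partial_t\psi=\psi''/2+\psi'^2/(2\psi)$. Integration by parts gives
$$\frac14\frac d{dt}J(P_tp)=-\int\psi''^2-\frac13\int\frac{\psi'^4}{\psi^2}\le-\|\psi''\|_2^2 .$$
Taylor's formula gives $|u|\|\psi'\|_2\le\|\tau_u\psi-\psi\|_2+\frac{u^2}2\|\psi''\|_2$. Squaring, we get
$$\frac{u^2}8J(P_tp)\le H^2(\tau_uP_tp,P_tp)-\frac{u^4}{16}\frac d{dt}J(P_tp).$$
Average over $t\in[T,2T]$, using that $J$ and $H$ are nonincreasing in $t$. ∎

### 2.2 An information rate

Put $G=\mathbb T^d$, $q=\lambda^2$ and $\mathbf v=(\lambda^kv)_{k\in\mathbb Z}$. Let $S$ be the left shift on $G^{\mathbb Z}$. Fix a smooth positive probability density $\kappa$ on $G$.

Given a probability measure $\mu$ on $G^{\mathbb Z}$, sample $x^\circ$ from $\mu$ and add independent noise with density $\kappa$ to each coordinate. Call the result $x$. With $W$ independent of everything else, put
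$$x^t=x+W_t\mathbf v .$$
For $A\subset\mathbb Z$, a subscript $A$ denotes restriction to the coordinates in $A$. Define
$$e(A)=e_\mu(A)=I(W_q-W_1;\,x_A^q),\qquad \iota(\mu)=e_\mu(\mathbb Z).$$
The function $e$ is increasing in $A$, and $e(A)$ is the supremum of $e$ over the finite subsets of $A$. By data processing,
$$I(W_t-W_s;x_A^t)\le I(W_t-W_s;W_t)=\tfrac12\log(t/s)\qquad(0<s<t).\tag{2}$$
For finite $A$, the left side equals $D(x_A^s)-D(x_A^t)$, where $D$ is applied to the densities. Thus $e_\mu(A)$ is weakly continuous in $\mu$ for finite $A$. It is also convex in $\mu$, by convexity in the channel.

If $\mu$ is shift invariant, Brownian scaling gives
$$I\big(W_{q^{m+1}}-W_{q^m};\,x_A^{q^{m+1}}\big)=e(A+m)\qquad(m\in\mathbb Z).\tag{3}$$

From now on let $B=\{0,\dots,n-1\}$. We apply §2.1 to $G^B$ with $w=\mathbf v_B$. Let $p$ be the density of $x_B$, let $\kappa_B=\kappa^{\otimes B}$, and put $b(T)=J(P_T\kappa_B)$. By (F1), $b$ is nonincreasing, and
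$$J(P_Tp')\le b(T)\ \text{ for every mixture $p'$ of translates of }\kappa_B,\qquad\int_0^\infty b\le2nD(\kappa).\tag{4}$$
Also $b(0)=O(q^n)$, since Fisher information is additive over independent coordinates.

For invariant $\mu$ we claim that
$$D(p)-D(P_1p)=n\,\iota(\mu)+o(n).\tag{5}$$
Indeed, $D(p)-D(P_{q^{-n}}p)\le q^{-n}b(0)/2=O(1)$. By (3), the remainder is $\sum_{m=-n}^{-1}e(B+m)$. For fixed $R$, all but $O(R)$ of these terms lie between $e([-R,R])$ and $\iota(\mu)$. This proves (5).

**Lemma 7.** There is an ergodic $\mu$ such that
$$\limsup_N\tfrac1N\log Z_N\le\Psi(\mu):=\mathbb EF(x^\circ_0)-\iota(\mu).$$

*Proof.* Choose $\varphi$ attaining $Z_N$, and put $\varphi_k=0$ for $k\notin[0,N)$. Let $U$ have density $E_\varphi/Z_N$ on $[0,1]$, and put $y=\varphi+U\mathbf v$. With $h$ denoting differential entropy,
$$\log Z_N=\sum_{k=0}^{N-1}\mathbb EF(y_k)+h(U).$$
Let $\mu_m$ be the law of $S^my$. Data processing gives
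$$e_{\mu_m}(A)\le I(W_q-W_1;\lambda^mU+W_q)=h(U+\lambda^{1-m}W_1)-h(U+\lambda^{-m}W_1).$$
The sum over $0\le m<N$ telescopes and is at most $C-h(U)$, where $C$ depends only on $\lambda$. By convexity, $\bar\mu_N=\frac1N\sum_{m<N}\mu_m$ satisfies
$$\int F(z_0)\,d\bar\mu_N(z)-e_{\bar\mu_N}(A)\ge(\log Z_N-C)/N$$
for every finite $A$. Take a weak limit along a subsequence realizing the limsup. The limit is shift invariant, and letting $A\uparrow\mathbb Z$ shows that it satisfies the required inequality.

On invariant measures, $\iota$ is lower semicontinuous, as a supremum of continuous functions. It is affine by (5), because $D$ is affine on two-term mixtures up to an error of at most $\log2$. By Bauer's maximum principle, the affine upper semicontinuous function $\Psi$ attains its maximum at an extreme point, that is, at an ergodic measure. ∎

**Lemma 8.** If $\mu$ is ergodic, then one of the following holds.

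1. For every $t>0$, $W_t$ is a.s. a function of $x^t$. In this case $\iota(\mu)=\log\lambda$.
2. For every $t>0$, $\operatorname{Var}(W_t\mid x^t)>0$ a.s.

*Proof.* The law $\tilde\mu$ of $x$ is ergodic, since it is a factor of the product of an ergodic system and a Bernoulli system.

For a positive probability density $g$ on $\mathbb R$, let $(x,u)$ have law $\tilde\mu\otimes g$, and put $y=x+u\mathbf v$. Let $N$ be the set of $(x,u)$ at which the conditional law of $u$ given $y$ is a point mass. Changing $g$ replaces these conditional laws by equivalent ones. So $N$ does not depend on $g$, modulo $\tilde\mu\otimes\mathrm{Leb}$-null sets.

The maps $(x,u)\mapsto(x,u+c)$ and $(x,u)\mapsto(Sx,\lambda u)$ send $\tilde\mu\otimes g$ to measures of the same form. They act bijectively on $u$, and they act on $y$ by the bijections $y\mapsto y+c\mathbf v$ and $y\mapsto Sy$. Hence they preserve $N$ modulo null sets. By Fubini, $N=N_0\times\mathbb R$ with $N_0$ shift invariant, so $\tilde\mu(N_0)\in\{0,1\}$.

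In the first case equality holds in (2) for $A=\mathbb Z$, which gives $\iota(\mu)=\frac12\log q=\log\lambda$. ∎

### 2.3 No entropy is hidden at large scales

**Proposition 9.** In the second case of Lemma 8, $D(P_1p)-D(P_\infty p)=o(n)$.

*Proof.* Let $A=\{k\in\mathbb Z:k<0\}$. Consider the decreasing σ-fields
$$\mathcal G_t=\sigma\big(x_A^t,\ (W_u-W_t)_{u\ge t}\big),\qquad t\ge0.$$
Let $\rho^t$ and $\sigma^t$ be the conditional densities of $x_B$ and of $x_B^t$, respectively, given $\mathcal G_t$. Both depend only on $x_A^t$. Both are mixtures of translates of $\kappa_B$, so (4) applies to them. For $0\le s<t$,
$$\rho^t=\mathbb E[\rho^s\mid\mathcal G_t],\qquad\sigma^t=\mathbb E[\tau_{W_t-W_s}\sigma^s\mid\mathcal G_t],\qquad\sigma^0=\rho^0.\tag{6}$$
Therefore $\alpha(t)=\mathbb ED(\rho^t)$ and $\beta(t)=\mathbb ED(\sigma^t)$ are nonincreasing.

**Step 1: $\alpha$ and $\beta$ decrease by $o(n)$ on $[1,\infty)$.** By the chain rule and stationarity,
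$$\alpha(1)-\alpha(\infty)\le I(x_B;x_A)=\sum_{k=0}^{n-1}\big(I(x_0;x_A)-I(x_0;x_{[-k,0)})\big)=o(n).$$
Here the summands tend to zero because $I(x_0;x_A)\le D(\kappa)<\infty$.

Next,
$$\beta(s)-\beta(t)=I(W_t-W_s;x_B^t\mid x_A^t)=I(W_t-W_s;x^t_{A\cup B})-I(W_t-W_s;x^t_A).$$
Put $e_m=e(A+m)$, so that $e_m\uparrow\iota(\mu)$. By (3), $\beta(q^m)-\beta(q^{m+1})=e_{m+n}-e_m$. Summing over $m\ge0$,
$$\beta(1)-\beta(\infty)=\sum_{m=0}^{n-1}(\iota(\mu)-e_m)=o(n).$$

**Step 2: an estimate at one scale.** Fix $\varepsilon>0$. By stationarity and scaling, the law of $\operatorname{Var}(W_t\mid x^t)/t$ is the same for all $t\in q^{\mathbb Z}$. Choose $c>0$ such that
$$\mathbb P\big(\operatorname{Var}(W_t\mid x^t)<ct\big)\le\varepsilon\qquad(t\in q^{\mathbb Z}).\tag{7}$$
Choose an integer $r\ge1$ such that $\zeta=q^{-r}$ satisfies $28\zeta\le c\varepsilon$. These choices do not depend on $n$. For an integer $m\ge0$ put
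$$s=q^m,\qquad t=q^{m+r},\qquad T=T_m=q^{m+2r},\qquad V=W_t-W_s,$$
$$\Delta_m=\alpha(s)-\alpha(t)+\beta(s)-\beta(t).$$
We have four estimates:
$$\begin{aligned}
\mathbb EH^2(\tau_{W_t}P_T\rho^t,\ \tau_VP_T\rho^t)&\le s\,b(T)/4,\\
\mathbb EH^2(\tau_VP_T\rho^t,\ \tau_VP_T\rho^s)&\le\alpha(s)-\alpha(t),\\
\mathbb EH^2(\tau_VP_T\rho^s,\ \tau_VP_T\sigma^s)&\le s\,b(T)/4,\\
\mathbb EH^2(\tau_VP_T\sigma^s,\ P_T\sigma^t)&\le\beta(s)-\beta(t).
\end{aligned}$$
The first follows from (F3) and (4). The second and fourth follow from (F2) and (6). For the third, (6) and joint convexity bound the left side by $\mathbb EH^2(P_T\rho^0,\tau_{W_s}P_T\rho^0)$, and (F3) and (4) apply again. The triangle inequality now gives
$$\mathbb EH^2(\tau_{W_t}P_T\rho^t,P_T\sigma^t)\le4\Delta_m+2s\,b(T).$$

Let $W'$ be a conditionally independent copy of $W_t$ given $x_A^t$, and put $u=W_t-W'$. If $Y,Y'$ are i.i.d. in a Hilbert space, then $\mathbb E\|Y-Y'\|^2\le2\mathbb E\|Y-y\|^2$ for every fixed $y$. Applying this conditionally on $x_A^t$, with $y=\sqrt{P_T\sigma^t}$, gives
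$$\mathbb EH^2(\tau_uP_T\rho^t,P_T\rho^t)\le8\Delta_m+4s\,b(T).$$
We have $\mathbb Eu^4\le48t^2$ and $s=t^2/T=\zeta t$. So Lemma 6 and (4) yield
$$\tfrac18\mathbb E\big[u^2J(P_{2T}\rho^t)\big]\le8\Delta_m+7\zeta t\,b(T).\tag{8}$$

We now bound the left side from below. The variable $J(P_{2T}\rho^t)$ is a function of $x_A^t$. It lies in $[0,b(T)]$, and its mean is at least $J(P_{2T}p)$ by convexity. Moreover,
$$\mathbb E[u^2\mid x_A^t]=2\operatorname{Var}(W_t\mid x_A^t)\ge2\,\mathbb E\big[\operatorname{Var}(W_t\mid x^t)\mid x_A^t\big].$$
By (7), the left side of (8) is therefore at least $\frac{ct}4\big(J(P_{2T}p)-\varepsilon b(T)\big)$. Rearranging,
$$T_mJ(P_{2T_m}p)\le2\varepsilon\,T_mb(T_m)+\frac{32}{c\zeta}\Delta_m.\tag{9}$$

**Step 3: summing over scales.** Since $r$ is fixed, Step 1 gives $\sum_{m\ge0}\Delta_m=o(n)$. By (4) and monotonicity of $b$,
$$\sum_mT_mb(T_m)\le\frac{2q}{q-1}\,nD(\kappa).$$
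By (2), $D(P_1p)-D(P_{2T_0}p)\le\frac12\log(2T_0)$. Hence (F1) and (9) give
$$D(P_1p)-D(P_\infty p)\le\tfrac12\log(2T_0)+(q-1)\sum_{m\ge0}T_mJ(P_{2T_m}p)\le4qD(\kappa)\,\varepsilon n+o(n).$$
Since $\varepsilon$ was arbitrary, the proposition follows. ∎

### 2.4 Conclusion

Given $\varepsilon>0$, choose $\kappa$ so concentrated near $0$ that $|\mathbb EF(x_0)-\mathbb EF(x_0^\circ)|\le\varepsilon$ for every $\mu$. Take $\mu$ from Lemma 7.

In the first case of Lemma 8, $\Psi(\mu)\le\max F-\log\lambda$.

In the second case, put $\bar p=P_\infty p$ and $F_n(z)=\sum_{k<n}F(z_k)$. By (5) and Proposition 9,
$$\int p\log(p/\bar p)=D(p)-D(\bar p)=n\iota(\mu)+o(n).$$
Jensen's inequality and the invariance of $\bar p$ along the line give
$$n\,\mathbb EF(x_0)-\int p\log(p/\bar p)\le\log\int\bar p\,e^{F_n}=\log\int\bar p\,P_\infty e^{F_n}\le\log Z_n^\infty .$$
Thus $\Psi(\mu)\le\liminf\frac1n\log Z_n^\infty+\varepsilon$. Letting $\varepsilon\to0$ proves Theorem 4. ∎

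## 3. Proof of Theorem 1

A *cell of level $m$* is an interval $[i/a_m,(i+1)/a_m)\subset[0,1]$ with $i$ an integer. Write $\mathbb E_{\mathcal C}$ and $\mathbb P_{\mathcal C}$ for normalized Lebesgue measure on a cell $\mathcal C$. In this section, "uniformly" means uniformly in $m$ and in the cell $\mathcal C$ of level $m$. Statements on $[0,1]$ follow by averaging over the cells of level $1$.

Fix $L\ge1$, and put
$$\lambda=\eta^L,\qquad v=(1,\eta,\dots,\eta^{L-1}),\qquad b_j=a_{m+jL},\qquad X_j(\omega)=(a_{m+jL+i}\,\omega)_{0\le i<L}\in\mathbb T^L.$$
For fixed $k\ge0$, as $j\to\infty$,
$$X_{j+k}(\omega_0+u/b_j)=X_{j+k}(\omega_0)+\lambda^kuv+o(1),\tag{10}$$
uniformly in $m$, $\omega_0$ and $u\in[0,1]$.

**Lemma 10.** For any ratio $\eta>1$ and any $F\in C(\mathbb T^L)$, uniformly,
$$U_N:=\mathbb E_{\mathcal C}\exp\sum_{j<N}F(X_j)\le e^{N\mathcal P(F)+o(N)}.$$

*Proof.* By uniform approximation we may assume that $F$ is Lipschitz. Since $\sum_{k<l}a_k=O(a_l)$, the sum $\sum_{j<N}F(X_j)$ oscillates by at most a constant $C_F$ on intervals of length $1/b_N$.

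Cover $\mathcal C$ by such subintervals with multiplicity at most two. Fix $M$. By (10), for large $N$ the average of $\exp\sum_{N\le j<N+M}F(X_j)$ over each subinterval is at most $2Z_M$. Hence $U_{N+M}\le4e^{C_F}Z_MU_N$. Iterate, and then let $M\to\infty$. ∎

For the rest of this section $\eta$ is transcendental. The numbers $\eta^{kL+i}$ are then rationally independent, so the Kronecker–Weyl theorem gives $Z_n^\infty=(\int e^F)^n$. By Theorem 4,
$$\mathcal P(F)=\max\Big\{\log\int_{\mathbb T^L}e^F,\ \max F-L\log\eta\Big\}.\tag{11}$$
Lemma 10 with $L=1$ proves **Theorem 1(a)**. The matching lower bound comes from applying the upper bound to long blocks.

**Lemma 11.** If $f\in C(\mathbb T)$ and $\max e^f\le\eta\int e^f$, then uniformly
$$\frac1n\log\mathbb E_{\mathcal C}\exp\sum_{k=m}^{m+n-1}f(a_k\omega)\to\log\int e^f .$$

*Proof.* Only the lower bound remains. Replacing $f$ by $sf$ with $0<s<1$ makes the hypothesis strict. After uniform approximation and normalization, we may therefore assume that $e^f=\rho$ is a Lipschitz probability density with $\max\rho<\eta$. Fix $\varepsilon>0$ with $e^{3\varepsilon}\max\rho<\eta$. Let $L$ be large, and put $\delta=e^{-\varepsilon L}$.

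*Most phases are good.* Write $x\in\mathbb T^L$ uniquely as $y+uv$, with $y\in\{0\}\times\mathbb T^{L-1}$ and $u\in[0,1)$. Haar measure becomes $dy\,du$. Put
$$R(x)=\prod_{i<L}\rho(x_i),\qquad Z(y)=\int_0^1R(y+uv)\,du .$$
Then $\int Z\,dy=1$. Formula (11) for blocks of length one gives $\mathcal P(f)=0$, so $\max Z\le e^{o(L)}$. Hence $\{Z\ge1/2\}$ has measure at least $e^{-o(L)}$.

Changing one coordinate of $y$ changes $\log Z$ by at most $\max f-\min f$. By McDiarmid's inequality [12], $\log Z$ deviates from its mean by $s$ or more on a set of measure at most $2e^{-cs^2/L}$, with $c=c(f)>0$. So the mean is at least $-o(L)$, and $\{Z<\sqrt\delta\}$ has exponentially small measure. Consequently there is $\gamma\in(0,\varepsilon)$ such that, for all large $L$,
$$\int\frac{2\delta}{Z+\delta}\,dy\le e^{-\gamma L}.\tag{12}$$

*A normalized weight.* Define
$$Q(y+uv)=\frac{R(y+uv)+\delta}{Z(y)+\delta}.$$
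Then $\int_0^1Q\,du=1$ for each $y$, and $Q\le2e^{-2\varepsilon L}\eta^L$. We claim that
$$\mathbb E_{\mathcal C}\prod_{j<N}Q(X_j)\ge c_Lc_0^N,\tag{13}$$
where $c_L,c_0>0$ are uniform and $c_0$ does not depend on $L$.

Let $K$ be a cell of level $m+jL$. The first coordinate of $X_j$ runs once through $[0,1)$ on $K$. By (10), as $j\to\infty$, the $y$-coordinate of $X_j$ varies by $o(1)$ on $K$, and the mean of $Q(X_j)$ on $K$ is $1+o(1)$.

For large $j$, the cells $K'\subset K$ of level $m+(j+1)L$ cover all but a fraction $3\eta^{-L}$ of $K$. The uncovered part contributes at most $6e^{-2\varepsilon L}\le1/4$ to that mean. On each $K'$, $\log R(X_j)$ oscillates by at most a constant $C$ independent of $L$, so $Q(X_j)$ varies by a factor of at most $2e^C$. Thus, for $j\ge j_0(L)$,
$$\sum_{K'\subset K}|K'|\inf_{K'}Q(X_j)\ge c_0|K|,\qquad c_0=e^{-C}/4.$$
For $j<j_0(L)$ the same holds with $\frac12\inf Q$ in place of $c_0$, since $b_{j+1}\ge4b_j$ when $L$ is large. Summing over nested chains of cells proves (13).

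*Removing the normalization.* Put $\Phi=Q\cdot(1+e^{\gamma L}\mathbf 1_{\{R\le\delta\}})$. By (12), $\int\Phi\le2$. Also $\Phi\le\eta^L$ for large $L$. Since $\Phi$ is upper semicontinuous off the closed null set $\{x_0=0\}$, it has a continuous majorant with integral at most $3$ and maximum at most $\eta^L$. Lemma 10 and (11) give, for large $N$,
$$\mathbb E_{\mathcal C}\prod_{j<N}\Phi(X_j)\le4^N .$$
So the points $\omega$ with $R(X_j)\le\delta$ for more than $\varepsilon N$ indices $j$ contribute at most $(4e^{-\gamma\varepsilon L})^N$ to (13). For large $L$ this is $o(c_0^N)$.

We have $Q\le2R/\delta$ where $R>\delta$, and $Q\le2\le2R/(\min\rho)^L$ elsewhere. Hence, at all the remaining points,
$$\prod_{j<N}Q(X_j)\le(2/\delta)^N(\min\rho)^{-\varepsilon LN}\prod_{j<N}R(X_j).$$
It follows that, uniformly,
$$\liminf_N\frac1{NL}\log\mathbb E_{\mathcal C}\prod_{j<N}R(X_j)\ge\frac{\log(c_0/2)}L-\varepsilon+\varepsilon\log\min\rho .$$
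An incomplete last block changes the expectation by a bounded factor. Let $L\to\infty$ and then $\varepsilon\to0$. ∎

**Proof of Theorem 1(b).** Lemma 11 covers the case in which the first term of $\Lambda_\eta(f)$ is at least the second. Otherwise we need $\liminf\Lambda_n(f)\ge\max f-\log\eta$.

This holds whenever $a_k\omega_0$ converges modulo $1$ to a maximum point of $f$ for some $\omega_0$: integrate over $|\omega-\omega_0|\le\delta/a_n$ and let $\delta\to0$. If $f(0)=\max f$, take $\omega_0=0$. For general $f$, fix an irrational $\omega_0$. Orbit segments of length $k$ of the rotation by $\omega_0$ become uniformly dense, so we can choose $a_k=\eta^k+O(k)$ with the required convergence. Here and below, finitely many terms are adjusted to make a constructed sequence increasing. ∎

**Proof of Theorem 1(c).** First let $\rho'$ be a positive continuous density with $\max\rho'<\eta$. For each $g\in C(\mathbb T)$, Lemma 11 applies to $\log\rho'+sg$ when $|s|$ is small.

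Tilt $\mathbb P_{\mathcal C}$ by $\prod_{k=m}^{m+n-1}\rho'(a_k\omega)$. By the exponential Chebyshev inequality, the empirical measure of these $n$ points converges to $\rho'$ in probability under the tilted law. Undoing the tilt gives, for every neighbourhood $\mathcal V$ of $\rho'$, uniformly,
$$\mathbb P_{\mathcal C}\Big(\frac1n\sum_{k=m}^{m+n-1}\delta_{a_k\omega}\in\mathcal V\Big)\ge\exp\Big(-n\int\rho'\log\rho'-o(n)\Big).\tag{14}$$
Also $\Lambda_\eta(\log\rho')=0$, so Chebyshev's inequality bounds the upper limit in (c) by $-\int\rho\log\rho'$.

Now take $\rho'=(1-\delta)\,\rho*\phi+\delta$, where $\phi$ runs through a continuous approximate identity, and then let $\delta\to0$. We have $\rho'\to\rho$ in $L^1$, and both $\int\rho'\log\rho'$ and $\int\rho\log\rho'$ tend to $\int\rho\log\rho$. ∎

## 4. Proof of Theorem 2

**(a)** By Theorem 1(a),
$$\limsup\tfrac1n\log\mathbb Ee^{\theta S_n}\le\max\{\tilde\Lambda(\theta),|\theta|-\log\eta\}.$$
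Chebyshev's inequality gives the upper bound.

For $|\theta|<\theta_\eta$, apply (14) to $\rho'=e^{\theta\cos2\pi x-\tilde\Lambda(\theta)}$. This gives the lower bound at $\tilde\Lambda'(\theta)$, and hence on $[-x_\eta,x_\eta]$ by continuity.

For the affine part, fix $t\in(0,1)$ and $y\in(0,x_\eta)$. Put $m=\lceil tn\rceil$ and $\mathcal C=[0,1/a_m)$. On $\mathcal C$, the first $m-1$ cosines sum to $m+O(1)$. Apply (14) to the remaining terms. Every neighbourhood of $t+(1-t)y$ then contains $S_n/n$ with probability at least
$$\exp\big(-n[t\log\eta+(1-t)\tilde I(y)]-o(n)\big).$$
As $y\uparrow x_\eta$, the bracket tends to $I_\eta(t+(1-t)x_\eta)$. Continuity of $I_\eta$ on $[-1,1]$ covers the endpoint $1$ and gives the stated tail limits.

**(b)** The map $\omega\mapsto\omega+1/2$ sends $S_n$ to $-S_n+O(1)$. So the lower bound holds on both sides.

**(c)** Since $\cosh\theta_\eta<e^{\theta_\eta}=\eta e^{\tilde\Lambda(\theta_\eta)}$, there is $\theta_1>\theta_\eta$ with $\cosh\theta\le\eta e^{\tilde\Lambda(\theta)}$ on $[\theta_\eta,\theta_1]$. Fix $\theta$ in this interval, and put $g(x)=e^{-\theta\cos2\pi x}$ and $g_0=\int g$.

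Choose independent random integers $a_k'$, each uniform on the $N_k=\lceil\eta^k/k\rceil$ consecutive integers starting at $\lfloor\eta^k\rfloor$. Let $S_n'$ be their cosine sum, and let $\mathbf E$ denote expectation over these choices.

Given $\varepsilon>0$, choose $K$ with $\sum_{|j|>K}|\hat g(j)|<\varepsilon$. Let $\delta=\delta(\omega)$ be the distance from $\omega$ to the nearest reduced fraction $p/r$ with $r\le K$. The indices $k\le n$ fall into three classes. All errors below are uniform in $\omega$ and $k$.

* If $\eta^k\delta\ge n^2$, then $|\mathbf Ee^{2\pi ija_k'\omega}|\le1/(2N_k\delta)\le1/n$ for $1\le|j|\le K$. Thus $\mathbf Eg(a_k'\omega)\le g_0+\varepsilon+o(1)$.
* If $\eta^k\delta\le1/n$ and $k\ge\sqrt n$, then
$$\mathbf Eg(a'_k\omega)=\frac1r\sum_{j<r}g(j/r)+o(1)\le\cosh\theta+o(1)\le\eta g_0+o(1).$$
Here we used $e^{-\theta c}\le\cosh\theta-c\sinh\theta$ for $|c|\le1$. The number $\ell$ of such indices satisfies $\eta^\ell\le\min(\eta^n,1/\delta)$.
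* There are $O(\sqrt n)$ other indices, and for them we use $g\le e^\theta$.

Since $\int_0^1\min(\eta^n,1/\delta)\,d\omega=O_K(n)$, independence gives $\mathbf E\,\mathbb Ee^{-\theta S_n'}\le(g_0+\varepsilon)^ne^{o(n)}$.

By Markov's inequality and the Borel–Cantelli lemma, some realization satisfies $\limsup\frac1n\log\mathbb Ee^{-\theta S'_n}\le\tilde\Lambda(\theta)$ for all rational $\theta\in[\theta_\eta,\theta_1]$. For this realization,
$$\limsup\tfrac1n\log\mathbb P(S_n'\le-xn)\le-\hat I(x),\qquad\hat I(x):=\max_{\theta_\eta\le\theta\le\theta_1}\big(\theta x-\tilde\Lambda(\theta)\big).$$
The function $\hat I$ is continuous. It exceeds $I_\eta$ on $(x_\eta,1)$, because there $\theta x-\tilde\Lambda(\theta)$ has positive derivative at $\theta_\eta$.

Let $a_k''$ be odd with $a''_k=\eta^k+O(1)$. Put $a_k=a_k'$ when $(2i-1)!<k\le(2i)!$ for some $i$, and $a_k=a_k''$ otherwise. This sequence has ratio $\eta$. Uniformly in $\omega$, we have $S_n=S_n'+o(n)$ along $n=(2i)!$, and $S_n=S_n''+o(n)$ along $n=(2i+1)!$. By (b), for $x\in(x_\eta,1)$,
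$$\liminf\tfrac1n\log\mathbb P(S_n\le-xn)\le-\hat I(x)<-I_\eta(x)\le\limsup\tfrac1n\log\mathbb P(S_n\le-xn).$$
Under an LDP, the limsup at any $x'>x$ would be at most the liminf at $x$. Letting $x'\downarrow x$ gives a contradiction. ∎

## 5. Proofs of Theorem 3 and Corollary 5

**Proof of Theorem 3.** Take $d=v=1$, $\lambda=\eta$ and $F(x)=\theta\cos2\pi x$. The Fourier coefficients of $e^F$ are positive. So $Z_n^\infty$ is attained at $\varphi=0$ and equals the sum in (1). Lemma 10 and Theorem 4 give the upper bound.

The lower bound $\theta-\log\eta$ comes from a neighbourhood of $\omega=0$, as before. For the other term, fix $\varepsilon>0$ and put $\delta=e^{-\varepsilon n}$. On $|\omega|\le\delta$ we have $S_n=\sum_{k\le n}\cos(2\pi\eta^k\omega)+o(1)$. The function $(1-|\omega|/\delta)_+$ has integral $\delta$ and nonnegative Fourier transform. Expanding in Fourier series and keeping only the terms of frequency zero, we obtain for large $n$
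$$\mathbb Ee^{\theta S_n}\ge\frac12\int(1-|\omega|/\delta)_+\exp\Big(\theta\sum_{k\le n}\cos2\pi\eta^k\omega\Big)d\omega\ge\frac\delta2\,Z_n^\infty .$$
Letting $\varepsilon\to0$ proves the limit formula.

If $\eta$ is an integer, then $Z_n^\infty=\mathbb E\exp(\theta\sum_{k\le n}\cos2\pi\eta^k\omega)$. Thus $\Lambda^*_\eta(\theta)=\Lambda^{\rm geo}_\eta(\theta)$, which lies between $\theta-\log\eta$ and $\theta$. By [1, Theorem B], $\Lambda^{\rm geo}_\eta$ is analytic on $\mathbb R$ with derivative $0$ at $0$. Its derivative therefore takes every value in $(0,1)$ at some $\theta>0$. Chebyshev's inequality and tilting at these $\theta$, as in the proof of (14), give the tail limit. ∎

**Proof of Corollary 5.** Put $\Phi(x)=|\sum_lp_le^{2\pi ix_l}|^2$ on $\mathbb T^d$, and $F=\log(\Phi+\varepsilon)$. The Fourier coefficients of $e^F$ are nonnegative, so $Z_n^\infty$ is attained at $\varphi=0$.

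Since there are no exact overlaps, the mean over $u\in\mathbb R$ of $\prod_{k\in A}\Phi(\lambda^kuv)$ is $(\sum p_i^2)^{|A|}$ for every finite $A$. Hence $Z_n^\infty=(\sum p_i^2+\varepsilon)^n$. Using the Fejér kernel,
$$(\nu\times\nu)\{|x-y|\le\lambda^{-n}/4\}\le C\int_0^1|\hat\nu(\lambda^nu)|^2du\le C\int_0^1\prod_{k<n}\Phi(\lambda^kuv)\,du\le CZ_n .$$
Theorem 4, followed by $\varepsilon\to0$, gives the lower bound on the dimension.

The upper bound is elementary. Since $\nu$ has compact support, $(\nu\times\nu)\{|x-y|\le r\}\ge cr$ for small $r$. For $r=C\lambda^{-n}$ this quantity is also at least $(\sum p_i^2)^n$, the probability that the first $n$ digits agree. ∎
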